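\documentclass[11pt,a4paper]{article}

\usepackage{jheppub}
\usepackage{amsmath}

\allowdisplaybreaks[2]

\newcommand{\vek}[1]{\boldsymbol{#1}}
\newcommand{\zb}{\bar{z}}
\newcommand{\kb}{\bar{k}}
\newcommand{\ah}{\hat{\alpha}}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\newcommand{\Cr}{C_{\text{r}}}
\newcommand{\sla}[1]{#1\!\!\!/}

\title{Angular correlations in the double Drell-Yan process beyond
  leading order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{We compute the four-lepton angular distribution in the double
  Drell-Yan process at next-to-leading order in QCD, at fixed boson
  rapidities and for all spin and color correlations of quarks and gluons.
  Of the nineteen angular structures allowed by rotation invariance, at
  most eleven appear at any order, and we obtain the leading term of each.
  Linearly polarized gluons induce an azimuthal correlation in $WZ$ and
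  $WW$ production that is absent at tree level.}

\begin{document}

\maketitle

\section{Introduction}

Double parton scattering, in which two partons from each proton enter
separate hard interactions, has been observed at the LHC in a final state
as clean as a pair of like-sign $W$ bosons \cite{CMS,ATLAS}.  Its theory
is by now well developed.  There are all-order factorization arguments
for colorless final states \cite{DOS,MW,Glauber,BDK,DN} and a scheme that
avoids double counting with single scattering \cite{DGS}.  The evolution
of double parton distributions (DPDs) and their behavior at short
distances have been studied at two loops \cite{DFV,DP}.

The two hard interactions are not independent, because the spins of two
partons in a proton can be correlated \cite{Mekhfi,DOS,MW}.  Kasemets and
Diehl \cite{KD} derived the resulting lepton distribution for the double
Drell-Yan process at tree level.  Integrated over the transverse boson
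momenta, it has six angular structures.  Four depend only on the polar
decay angles.  The other two correlate the decay planes, require
transversely polarized quarks, and vanish if either boson is a $W$.  Later
studies used the tree-level spin structure to quantify helicity
correlations in like-sign $W$ production \cite{CKM}, and found azimuthal
harmonics due to linearly polarized gluons in double charm production
\cite{EKMP}.

For small measured boson transverse momenta, corrections to the hard
scattering are virtual and only rescale the tree-level result \cite{BDK}.
In the integrated cross section, by contrast, real emission changes the
spin state of each boson and brings in gluon distributions.  To our
knowledge the effect on the angular distribution has not been worked out.
We do so here, with the following results.
\begin{enumerate}
\item We give the complete $O(\alpha_s)$ angular distribution in closed
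  form, for any pair of bosons $\gamma^*, Z, W^\pm$ and all parton
  polarizations, including color octet and flavor interference terms.
\item To all orders there are at most eleven angular structures.  Odd
  harmonics of the azimuthal angle between the two lepton pairs never
  appear.
\item The decay planes are correlated at order $\alpha_s$ if one boson is
  a $W$, and at order $\alpha_s^2$ if both are.  We obtain both terms
  completely, also for the laboratory azimuths of the charged leptons,
  which can be measured without reconstructing a neutrino.
\end{enumerate}

Several ingredients have counterparts in single Drell-Yan production.  The
$O(\alpha_s)$ rapidity distribution is known for unpolarized partons
\cite{AEM,Kubar} and for longitudinal \cite{Gehrmann} and transverse
\cite{VW,MSSV} polarization, and we use these results as checks.  For
transverse polarization there is also a fully differential calculation
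\cite{dF} and a two-loop result integrated over rapidity and polar angle
\cite{PdFV}.  Lepton distributions for unpolarized beams at nonzero boson
transverse momentum are known at order $\alpha_s^2$ \cite{Mirkes,CCFR}.
Linearly polarized gluons were considered in \cite{KS} for a deuteron
target.  The observable there is the azimuth of the boson, whose
modulation disappears on integration over transverse momentum.  The effect
we need is the one on the decay leptons, which survives this integration.
It is analogous to the gluon helicity-flip term in deep inelastic
scattering \cite{JM}, and we have not found it in the literature.

Section~\ref{sec:dps} sets up the formalism, and section~\ref{sec:hard}
contains the calculation of the hard-scattering cross sections.  We derive
the four-lepton distribution in section~\ref{sec:ddy} and its counterpart
for laboratory azimuths in section~\ref{sec:lab}.  After the summary in
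section~\ref{sec:sum}, an appendix supplies the angular integrals.


\section{Double parton scattering}
\label{sec:dps}

Two protons with momenta $p$ and $\bar{p}$ move along the positive and
negative $z$ axis.  They produce bosons $V_1$, $V_2$ with invariant masses
$Q_i$ and rapidities $Y_i$, each of which decays to leptons.  We define
$x_i = Q_i e^{Y_i}/\sqrt{2p\bar{p}}$ and $\bar{x}_i = Q_i
e^{-Y_i}/\sqrt{2p\bar{p}}$ and integrate over the transverse boson momenta
$\vek{q}_i$.  Our starting point is the collinear factorization formula
\cite{DOS,Glauber,DGS,BDK}
\begin{align}
  \label{eq:fact}
\frac{d\sigma}{\prod_{i=1}^2 dx_i\, d\bar{x}_i\, d\Omega_i}
&= \frac{1}{C} \sum_{a_1 a_2 b_1 b_2} \int d^2\vek{y}\;
   H_{a_1 b_1}(z_1,\zb_1,\Omega_1)\, H_{a_2 b_2}(z_2,\zb_2,\Omega_2)
   \otimes F_{a_1 a_2} \bar{F}_{b_1 b_2} \,.
\end{align}
The symbol $\otimes$ stands for $\prod_i \int_{x_i}^1 dz_i/z_i
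\int_{\bar{x}_i}^1 d\zb_i/\zb_i$.  The DPDs $F$ and $\bar{F}$ are
evaluated at momentum fractions $x_i/z_i$ and $\bar{x}_i/\zb_i$ and at
transverse parton distance $\vek{y}$.  The factor $C$ is 2 for identical
final states and 1 otherwise, and $\Omega_i$ denotes the decay angles of
$V_i$.  The $\vek{y}$ integral has a rotation invariant cutoff at short
distances.  The associated double counting subtraction \cite{DGS,DP} has
the same form as \eqref{eq:fact}, so that our results apply to it as well.

We take \eqref{eq:fact} as given, treat quarks and leptons as massless,
and work at lowest order in the electroweak couplings.  As in \cite{KD} we
leave aside single hard scattering, its interference with double
scattering, and fermion number interference.  None of the statements below
refers to these contributions.  Powers of $\alpha_s$ are always counted in
the hard-scattering factors $H$.


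\subsection{Double parton distributions}

We label the spin state of a parton by the sign $s$ of its angular
momentum $J^z$.  This is the sign of the helicity for a right-moving
parton and its opposite for a left-moving one.  For gluons moving in
either direction, and for the bosons at rest, we use the polarization
vectors $\vek{\varepsilon}_\pm = \mp(\vek{e}_x \pm i \vek{e}_y)/\sqrt{2}$.

For each parton, a DPD is a matrix in the values $(s,s')$ in the amplitude
and its conjugate \cite{DK}.  We indicate the diagonal entries by a
subscript $\pm$, the entry $(+,-)$ by $\up$ and the entry $(-,+)$ by
$\dn$.  With $f$ denoting any quark or antiquark, the labels in
\eqref{eq:fact} and the differences $\Delta$ of $J^z$ between amplitude
and conjugate amplitude are
\begin{align}
f_\pm,\, g_\pm &: \ \Delta = 0 \,, &
f_\up,\, f_\dn &: \ \Delta = 1, -1 \,, &
g_\up,\, g_\dn &: \ \Delta = 2, -2 \,.
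\end{align}
In the notation of \cite{KD}, a right-moving quark has $q_\pm = (q \pm
\Delta q)/2$ and $q_\up = (\delta q^1 - i\, \delta q^2)/2$, so that for
instance $F_{q_\up q_\dn} = f_{\delta q \delta q}/2$.  The labels $g_\up$
and $g_\dn$ describe linear gluon polarization.  Since the proton is
unpolarized, rotation invariance fixes the dependence on the azimuth
$\varphi_y$ of $\vek{y}$:
\begin{align}
  \label{eq:F-rot}
F_{a_1 a_2} &\propto e^{-i (\Delta_{a_1} + \Delta_{a_2}) \varphi_y} \,, &
\bar{F}_{b_1 b_2} &\propto e^{-i (\Delta_{b_1} + \Delta_{b_2}) \varphi_y} \,.
\end{align}
Color indices and flavor interference are dealt with in
section~\ref{sec:color}.


\subsection{Reference frames}

We drop the index $i$ when discussing a single boson.  Its rest frame is
reached from the $pp$ center-of-mass by a longitudinal boost to $Y=0$,
followed by a boost along $\vek{q}$.  We denote by $\theta$ and $\varphi$
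the angles of the lepton with respect to the boosted coordinate axes.
Thus $\theta$ is the Collins-Soper polar angle \cite{CS}, and $\varphi$ is
the Collins-Soper azimuth plus the azimuth $\psi$ of $\vek{q}$.

At $\vek{q}=\vek{0}$ these angles agree with those of \cite{KD}.  For any
$\vek{q}$, a rotation of the final state about the beam axis shifts
$\varphi$ by the rotation angle.  We need this property because $\vek{q}$
will not be small.


\subsection{Tree-level cross sections}

A boson with $J^z = m$ decays to a lepton with helicity sign $\eta$ with
the amplitude
\begin{align}
D^{\pm}_\eta &= \tfrac{1}{2} (1 \pm \eta \cos\theta)\, e^{\pm i\varphi} \,, &
D^{0}_\eta &= \tfrac{1}{\sqrt{2}}\, \eta \sin\theta \,.
\end{align}
For a quark current of chirality $\chi=\pm$, the couplings and propagators
for neutral and charged bosons are respectively
\begin{align}
A_{\chi\eta} &= \frac{\alpha Q}{\sqrt{N_c}}\,
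  \biggl[ \frac{e_q e_\ell}{Q^2}
  + \frac{(g^V_q - \chi g^A_q)(g^V_\ell - \eta g^A_\ell)}{
     \sin^2 2\theta_w\, (Q^2 - m_Z^2 + i m_Z \Gamma_Z)} \biggr] \,,
\nonumber \\
A_{\chi\eta} &= \frac{\alpha Q}{\sqrt{N_c}}\;
  \frac{V_{qq'}\, \delta_{\chi -}\, \delta_{\eta -}}{
     2 \sin^2\theta_w\, (Q^2 - m_W^2 + i m_W \Gamma_W)} \,,
\end{align}
where $g^V = I^3 - 2 e \sin^2\theta_w$, $g^A = I^3$, and $V_{qq'}$ is the
CKM factor of the vertex.  We define
\begin{align}
B^{mm'}_{\chi\chi'} &= \sum_\eta A_{\chi\eta}^{} A^*_{\chi'\eta}\,
   D^{m}_\eta \bigl( D^{m'}_\eta \bigr)^* \,, &
\kappa_{\chi\chi'} &= \frac{1}{4} \sum_\eta A_{\chi\eta}^{} A^*_{\chi'\eta} \,, &
\kappa'_{\chi} &= \frac{1}{4} \sum_\eta \eta\, |A_{\chi\eta}|^2 \,.
\end{align}
The chirality is $\chi = s$ for a right-moving quark or a left-moving
antiquark, and $\chi = -s$ in the other two cases.  Here $s$ always refers
to the amplitude rather than its conjugate.

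At tree level a pair $f_s \bar{f}_s$ annihilates into a boson with $m=s$.
With $\delta_2 = \delta(1-z)\, \delta(1-\zb)$ one has $H_{f_s \bar{f}_s} =
\delta_2\, B^{ss}_{\chi\chi}$ and $H_{f_\up \bar{f}_\up} = \delta_2\,
B^{+-}_{\chi,-\chi}$.  This reproduces the integrated cross sections of
\cite{KD}.  In particular, the coupling factors defined there satisfy
$\kappa_{+-} = 2 (K_{\delta q \delta\bar{q}} + i K'_{\delta q
  \delta\bar{q}})$ for neutral bosons and $\kappa_{--} = 4 K_{q\bar{q}'}$
for a $W$.


\section{Hard-scattering cross sections at order $\alpha_s$}
\label{sec:hard}

\subsection{Kinematics}

Consider $a(k) + b(\kb) \to V(q) + \text{parton}(r)$, and write $l^\pm =
l^0 \pm l^3$ for any vector $l$.  In the frame with $Y=0$ we have $k^+ =
Q/z$, $\kb^- = Q/\zb$ and $q^\pm = m_T = (Q^2 + \vek{q}^2)^{1/2}$.  The
condition
\begin{align}
  \label{eq:onshell}
0 = r^2 = Q^2 + \frac{Q^2}{z\zb} - m_T\, Q\, \frac{z+\zb}{z\zb}
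\end{align}
then gives
\begin{align}
  \label{eq:qT}
c \equiv \frac{Q}{m_T} &= \frac{z+\zb}{1+z\zb} \,, &
\frac{\vek{q}^2}{Q^2} &= \frac{(1-z^2)(1-\zb^2)}{(z+\zb)^2} \,.
\end{align}
The velocity of the transverse boost is $\beta = (1-c^2)^{1/2}$, and the
invariants are
\begin{align}
  \label{eq:inv}
2 k\kb &= \frac{Q^2}{z\zb} \,, &
2 k r &= \frac{Q^2 (1-\zb^2)}{\zb\, (z+\zb)} \,, &
2 \kb r &= \frac{Q^2 (1-z^2)}{z\, (z+\zb)} \,.
\end{align}
From now on components refer to the boson rest frame.  There $k^\pm = Q
(1\pm c)/(2zc)$, $\kb^\pm = Q (1\mp c)/(2\zb c)$ and $r^\pm = k^\pm +
\kb^\pm - Q$.  All three factorize:
\begin{align}
  \label{eq:comp}
\frac{k^\pm}{Q} &= \frac{(1\pm z)(1\pm\zb)}{2z\, (z+\zb)} \,, &
\frac{\kb^\pm}{Q} &= \frac{(1\mp z)(1\mp\zb)}{2\zb\, (z+\zb)} \,, &
\frac{r^\pm}{Q} &= \frac{(1\mp z)(1\pm\zb)}{2 z\zb} \,.
\end{align}
For $\psi=0$ each of these vectors has $l^1 = -\sqrt{l^+ l^-}$ and $l^2=0$.

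The two-body phase space per unit rapidity is $d\vek{q}^2\,
\delta(r^2)/(8\pi)$, which by \eqref{eq:onshell} integrates to $z\zb /
[4\pi c\, (z+\zb)]$.  Comparing with the tree-level phase space $2\pi\,
\delta(2k\kb - Q^2)$ and including the flux, we find that a squared
emission amplitude, normalized to the tree-level one and averaged over
$\psi$, enters $H$ with the weight
\begin{align}
  \label{eq:ps}
\frac{Q^2\, z\zb}{8\pi^2 c\, (z+\zb)} \,.
\end{align}


\subsection{Spin state of the boson}

With all particles outgoing, the tree amplitude for a quark pair, a lepton
pair and a positive-helicity gluon is proportional to $\langle f \ell
\rangle^2 / (\langle f g\rangle \langle g f'\rangle \langle \ell \ell'
\rangle)$, where $f$ and $\ell$ are the fermions with negative helicity
\cite{Dixon}.  The other gluon helicity follows by parity.  The lepton
direction is thus tied to a single parton, as has long been exploited in
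event generation \cite{Kleiss}.  In the rest frame this means that the
boson spin points along or against the momentum $l$ of that parton.  For
$\psi=0$, the components $m=+,0,-$ of these two states are
\begin{align}
v_+(l) &= \bigl( l^+, \sqrt{2}\, l^1, l^- \bigr)/Q \,, &
v_-(l) &= \bigl( l^-, -\sqrt{2}\, l^1, l^+ \bigr)/Q \,.
\end{align}
Crossing to the physical channels gives
\begin{align}
  \label{eq:states}
f_s \bar{f}_s \to V g \ (\text{helicity } s) &: \quad v_s(k) \,, &
f_s\, g_s \to V f &: \quad v_s(k) \,,
\nonumber \\
f_s \bar{f}_s \to V g \ (\text{helicity } {-s}) &: \quad v_{-s}(\kb) \,, &
f_s\, g_{-s} \to V f &: \quad v_{-s}(r) \,.
\end{align}
In the normalization where the tree amplitude is $A_{\chi\eta} D^s_\eta$,
and without its color matrix, the emission amplitude is
\begin{align}
  \label{eq:amp}
\frac{\sqrt{8\pi\alpha_s}\; Q}{\sqrt{\Pi}}\;
   A_{\chi\eta} \sum_m v^m D^m_\eta
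\end{align}
up to a phase.  Here $\Pi = (2kr)(2\kb r)$ for annihilation and $\Pi =
(2k\kb)(2\kb r)$ for an incoming gluon.

For the labels $\up$ and $\dn$ we need the relative phases of amplitudes
with the same final state.  With all parton momenta in the $x$-$z$ plane,
the amplitudes for producing a boson with given $m$ are real up to a
constant phase.  Since the prefactor in \eqref{eq:amp} has no zero or pole
for $0<z,\zb<1$, the relative phases are constant and can be fixed in a
convenient limit.

For annihilation we take the gluon soft.  The amplitude becomes the tree
amplitude times an eikonal factor that does not depend on $s$.  The
vectors in the left column of \eqref{eq:states} tend to the unit vector
with $m=s$, so the relative phase is $+1$.

For an incoming gluon we take $\zb\to 1$, where $r = (1-z)\, k$.  If gluon
and boson have the same transverse polarization vector $\varepsilon =
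\varepsilon_\pm$, the sum of the two graphs is proportional to
\begin{align}
\bar{u}(r)\, \sla{\kb}\,
  \Bigl[ - \sla{\varepsilon}^* \sla{\varepsilon}
     - \frac{1}{1-z}\, \sla{\varepsilon}\, \sla{\varepsilon}^* \Bigr]\, u(k) \,.
\end{align}
The matrices $-\sla{\varepsilon}^* \sla{\varepsilon}/2$ and
$-\sla{\varepsilon}\, \sla{\varepsilon}^*/2$ are the complementary
projectors on the two values of the quark's $J^z$.  For a given quark spin
the two gluon polarizations therefore have amplitudes of equal sign, in
the ratio $1-z$.  This equals the ratio $r^+/k^+$ given by
\eqref{eq:states}, so the relative phase is again $+1$.

We now combine \eqref{eq:inv}, \eqref{eq:ps} and \eqref{eq:amp} and rotate
to general $\psi$.  If $v$ and $v'$ are the spin states in the amplitude
and its conjugate, real emission contributes
\begin{align}
  \label{eq:real}
\ah\, w \sum_{mm'} v^m v'^{\,m'} B^{mm'}_{\chi\chi'}
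  \int_0^{2\pi} \frac{d\psi}{2\pi}\;
  e^{i (\Delta_a + \Delta_b - m + m') \psi}
\end{align}
to $H_{ab}$, summed over the helicity of an emitted gluon.  Here $\ah =
\alpha_s/(2\pi)$, and $w$ is
\begin{align}
  \label{eq:w}
w_q &= \Cr\, \frac{2 z^2 \zb^2 (1+z\zb)}{(1-z^2)(1-\zb^2)} \,, &
w_g &= T_F\, \frac{2 z^3 \zb^2 (1+z\zb)}{(z+\zb)(1-z^2)}
\end{align}
for annihilation and for an incoming gluon.  For color singlet DPDs, $\Cr
= C_F$ and $T_F = 1/2$.

The $\psi$ integral selects $m - m' = \Delta_a + \Delta_b$.  Through order
$\alpha_s$ we thus have
\begin{align}
  \label{eq:H}
H_{f_s \bar{f}_s} &= \delta_2\, B^{ss}_{\chi\chi}
   + \ah \sum_{j = \pm, 0} U_j\, B^{js,js}_{\chi\chi} \,, &
H_{f_\up \bar{f}_\up} &= (\delta_2 + \ah\, U_\delta)\, B^{+-}_{\chi,-\chi} \,,
\nonumber \\
H_{f_s g_{\pm s}} &= \ah \sum_{j = \pm, 0} R^{\pm}_j\, B^{js,js}_{\chi\chi} \,, &
H_{f_s g_\up} &= \ah\, G\, B^{+-}_{\chi\chi} \,.
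\end{align}
For $\dn$ instead of $\up$ one replaces $B^{+-}$ by $B^{-+}$.  If the
gluon is right-moving and the fermion left-moving, one interchanges $z$
and $\zb$ in the kernels, as follows from a rotation by $\pi$ about the
$x$ axis.  All other entries vanish at this order.

The kernels follow on inserting \eqref{eq:comp} into \eqref{eq:real}.  For
example, $U_\delta = 2 w_q\, k^+ \kb^-/Q^2$ and $G = w_g\, k^+ r^+/Q^2$.
With the abbreviations
\begin{align}
h &= \frac{1+z\zb}{2 (z+\zb)^2} \,, &
\nu &= \frac{1-z}{1+z} \,, &
\bar{\nu} &= \frac{1-\zb}{1+\zb}
\end{align}
we obtain, for $z, \zb < 1$,
\begin{align}
  \label{eq:kernels}
\bigl( U_+, U_0, U_- \bigr) &= \Cr\, h\, (z^2+\zb^2)\,
   \Bigl( \frac{1}{\nu\bar{\nu}},\, 2,\, \nu\bar{\nu} \Bigr) \,,
\qquad\qquad
U_\delta = \Cr\, h\, \frac{2 z\zb}{\nu\bar{\nu}} \,,
\nonumber \\
\bigl( R^+_+, R^+_0, R^+_- \bigr) &= T_F\, h\,
   \frac{z\zb^2 (1-\zb^2)}{z+\zb}\,
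   \Bigl( \frac{1}{\nu\bar{\nu}},\, 2,\, \nu\bar{\nu} \Bigr) \,,
\nonumber \\
\bigl( R^-_+, R^-_0, R^-_- \bigr) &= T_F\, h\,
   z (z+\zb)(1-\zb^2)\,
   \Bigl( \frac{\bar{\nu}}{\nu},\, 2,\, \frac{\nu}{\bar{\nu}} \Bigr)
\end{align}
and
\begin{align}
  \label{eq:G}
G(z,\zb) &= T_F\, \frac{z\zb\, (1+z\zb)(1+\zb)^2}{2 (z+\zb)^2} \,.
\end{align}
The kernel $G$ describes the transfer of linear polarization from the
gluon to the boson.  It is positive and independent of the quark helicity.
It multiplies $B^{+-}_{\chi\chi}$, which has the same chirality in the
amplitude and its conjugate, and therefore also contributes to $W$
production.


\subsection{Color and flavor}
\label{sec:color}

Each emission amplitude is proportional to a single color generator, so
that color correlations only affect the constants in \eqref{eq:w}.  Let
$M$ and $\bar{M}$ be the color matrices that the DPDs supply for the
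annihilating quark and antiquark.  The tree and virtual graphs give
$\operatorname{tr}(M \bar{M})$, whereas real emission gives
$\operatorname{tr}(t^b M t^b \bar{M})$.  Hence $\Cr = C_F$ for the singlet
and $\Cr = -1/(2N_c)$ for the octet.

A gluon with color matrix $\Gamma^{bb'}$ gives $\operatorname{tr}(M t^{b'}
t^{b})\, \Gamma^{bb'}$.  In place of the factor $T_F$, one thus treats the
gluon as an antiquark with $\bar{M} = t^{b'} t^b\, \Gamma^{bb'}$, or as a
quark with $M = t^b t^{b'} \Gamma^{bb'}$.  Only the singlet and the two
octet parts of $\Gamma$ contribute, and the singlet gives back $T_F$.  The
sum over color channels is implied below.

Gluon emission does not affect flavor.  Flavor interference is therefore
included by evaluating $A$ with the flavors in the amplitude and $A^*$
with those in its conjugate.  For an incoming gluon, the flavor of the
outgoing fermion is the same in both and is summed over.


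\subsection{Singular terms}

The kernels $U_+$ and $U_\delta$ are singular at $z=1$ and at $\zb=1$, and
$R^\pm_+$ are singular at $z=1$.  We regulate them in $4-2\epsilon$
dimensions and use the $\overline{\text{MS}}$ scheme with the standard
factor $(4\pi e^{-\gamma_E})^\epsilon$.  The measure then acquires the
factor
\begin{align}
  \label{eq:measure}
\frac{e^{\epsilon\gamma_E}}{\Gamma(1-\epsilon)}
  \Bigl( \frac{\mu^2}{\vek{q}^2} \Bigr)^{\epsilon}
= \frac{e^{\epsilon (\gamma_E - L)}}{\Gamma(1-\epsilon)}\,
  (1-z)^{-\epsilon} (1-\zb)^{-\epsilon}
  \biggl[ \frac{(1+z)(1+\zb)}{(z+\zb)^2} \biggr]^{-\epsilon}
\end{align}
with $L = \ln (Q^2/\mu^2)$.  The last bracket equals $2/(1+z)$ at $\zb=1$.

Terms of order $\epsilon$ in the matrix element matter only where they
multiply a pole, i.e.\ in the collinear limits.  There the matrix element
is the tree-level one times a splitting function $P - \epsilon P'$.
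Without color factors, these functions are \cite{AEM,V96,V98}
\begin{align}
  \label{eq:split}
P_{+} &= \frac{1+z^2}{1-z} \,, &
P_{\delta} &= \frac{2z}{1-z} \,, &
P_g^{+} &= z^2 \,, &
P_g^{-} &= (1-z)^2 \,,
\nonumber \\
P'_{+} &= 1-z \,, &
P'_{\delta} &= 0 \,, &
P_g^{\prime +} &= 1-z^2 \,, &
P_g^{\prime -} &= -(1-z)^2 \,.
\end{align}
The columns refer to $q\to q$ with definite helicity, $q \to q$ with
transverse polarization, and $g\to q$ with equal or opposite helicities.
We have included the customary finite renormalization that restores quark
helicity conservation \cite{V96}.

We now use $(1-z)^{-1-\epsilon} = -\delta(1-z)/\epsilon + \mathcal{L}_0(z)
- \epsilon \mathcal{L}_1(z) + \ldots$ with $\mathcal{L}_n(z) = [\ln^n(1-z)
/ (1-z)]_+$.  We also add the vertex correction, which is independent of
spin and color correlations and multiplies the tree-level term by
\begin{align}
\ah\, C_F\, e^{-\epsilon L} \Bigl( -\frac{2}{\epsilon^2}
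   - \frac{3}{\epsilon} - 8 + \frac{7\pi^2}{6} \Bigr) \,.
\end{align}
The subtraction graphs are scaleless, so that only their counterterms
remain and remove the poles.  Write the expressions in \eqref{eq:kernels}
as $U_j = \Cr N_j(z,\zb)/[(1-z)(1-\zb)]$ for $j=+,\delta$, and as $R^\pm_+
= T_F N_g^\pm(z,\zb)/(1-z)$.  The finite parts are then
\begin{align}
  \label{eq:dist}
U_j &= \Cr \Bigl[ N_j\, \mathcal{L}_0(z)\, \mathcal{L}_0(\zb)
   + \delta(1-\zb)\, E_j(z) + \delta(1-z)\, E_j(\zb)
   + \Bigl( L^2 - \frac{\pi^2}{6} \Bigr) \delta_2 \Bigr]
\nonumber \\
&\quad + C_F \Bigl( - L^2 + 3L - 8 + \frac{7\pi^2}{6} \Bigr) \delta_2 \,,
\nonumber \\
E_j(z) &= N_j(z,1) \Bigl[ \mathcal{L}_1(z)
   + \Bigl( L + \ln\frac{2}{1+z} \Bigr) \mathcal{L}_0(z) \Bigr] + P'_j(z) \,,
\nonumber \\
R^\pm_+ &= T_F \Bigl\{ N_g^\pm\, \mathcal{L}_0(z) + \delta(1-z)
   \Bigl[ P_g^\pm(\zb) \Bigl( L + \ln\frac{2(1-\zb)}{1+\zb} \Bigr)
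   + P_g^{\prime\pm}(\zb) \Bigr] \Bigr\} \,.
\end{align}

The other kernels receive no boundary terms.  For $G$ this needs an
argument, because the integrand of \eqref{eq:real} is singular at $z=1$
before the $\psi$ average.  The singular term is the tree-level cross
section times the $g\to q$ splitting tensor, a combination of
$\delta^{kl}$ and $\vek{q}^k \vek{q}^l/\vek{q}^2$, contracted with
$\vek{\varepsilon}_+^k \vek{\varepsilon}_-^{*l} = - \vek{\varepsilon}_+^k
\vek{\varepsilon}_+^l$.  Its angular average is proportional to
$\vek{\varepsilon}_+^2$ and hence vanishes in any number of dimensions.
The remainder is integrable.  Equations \eqref{eq:H}, \eqref{eq:kernels},
\eqref{eq:G} and \eqref{eq:dist} thus give $H$ completely at order
$\alpha_s$.

The result can be checked in several ways.  The residues of
\eqref{eq:kernels} at $z=1$ and $\zb=1$ reproduce all four functions $P$
in \eqref{eq:split}.  For the color singlet the terms with $L^2$ cancel.
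For the octet they give $\ah N_c L\, \delta_2$ in the derivative with
respect to $\ln\mu^2$.  This cancels against the term $-\frac{1}{2} \ah
N_c \ln (x^2\zeta/\mu^2)$ in the octet evolution kernel \cite{BDK,DFV} and
its analog for the other proton, because the rapidity parameters satisfy
$x^2 \bar{x}^2 \zeta\bar{\zeta} = Q^4$.  Finally, integrating the singlet
kernels with $\delta(\tau - z\zb)$ at $\mu=Q$ and $\tau<1$ gives
\begin{align}
\sum_j U_j &\to 2 C_F\, \frac{1+\tau^2}{1-\tau}
   \ln\frac{(1-\tau)^2}{\tau} \,,
\nonumber \\
\sum_j \bigl( R^+_j + R^-_j \bigr) &\to T_F \Bigl[
   \bigl( \tau^2 + (1-\tau)^2 \bigr) \ln\frac{(1-\tau)^2}{\tau}
   + \frac{1}{2} + 3\tau - \frac{7}{2} \tau^2 \Bigr] \,,
\nonumber \\
\sum_j \bigl( R^+_j - R^-_j \bigr) &\to T_F \Bigl[
   (2\tau - 1) \ln\frac{(1-\tau)^2}{\tau}
   + \frac{5}{2} - \tau - \frac{3}{2} \tau^2 \Bigr] \,.
\end{align}
These are the known $\overline{\text{MS}}$ coefficient functions for
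unpolarized and longitudinally polarized beams, normalized to their
tree-level terms \cite{AEM,Gehrmann}.  A check for transverse polarization
is given in section~\ref{sec:lab}.


\section{The double Drell-Yan cross section}
\label{sec:ddy}

\subsection{Angular structure to all orders}
\label{sec:all}

Rotate the entire final state of scattering $i$ about the beam axis.  This
shifts $\varphi_i$ and leaves the integration over $\vek{q}_i$ and the
unobserved partons invariant.  At any order we therefore have
\begin{align}
  \label{eq:H-rot}
H_{a_i b_i} &\propto e^{i n_i \varphi_i} \,, &
n_i &= \Delta_{a_i} + \Delta_{b_i} \,.
\end{align}
By \eqref{eq:F-rot}, the integral over $\varphi_y$ in \eqref{eq:fact}
enforces $n_1 + n_2 = 0$.  Moreover, $H$ is a linear combination of the
products $D^m_\eta (D^{m'}_\eta)^*$ with $m-m' = n_i$.  There are three
such products for $n_i=0$, two for each of $n_i = \pm 1$, and one for each
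of $n_i = \pm 2$.  Rotation invariance thus allows $9 + 8 + 2 = 19$ real
structures.

Now $n_i$ is odd only if exactly one of the labels $a_i$, $b_i$ is $f_\up$
or $f_\dn$.  Reversing the sign of all right-handed light quark fields is
a symmetry of the gauge interactions.  It multiplies $H$ by $-1$ for each
such label, while signs from the final state cancel between the amplitude
and its conjugate.  Hence $H$ vanishes for odd $n_i$, and to all orders
\begin{align}
  \label{eq:master}
\frac{d\sigma}{\prod_{i=1}^2 dx_i\, d\bar{x}_i\, d\Omega_i}
&= \sum_{l,l'=1}^3 S_{ll'}\; t_l(\theta_1)\, t_{l'}(\theta_2)
\nonumber \\
&\quad + \sin^2\theta_1 \sin^2\theta_2\,
  \bigl[ S_c \cos 2(\varphi_1-\varphi_2)
       + S_s \sin 2(\varphi_1-\varphi_2) \bigr]
\end{align}
with $t_1 = 1+\cos^2\theta$, $t_2 = 2\cos\theta$ and $t_3 = \sin^2\theta$.


\subsection{Structure functions}

Write $H_{ab} = \sum_l H^{(l)}_{ab}\, t_l(\theta)$ for $n=0$, and $H_{ab}
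= H^{(\pm)}_{ab} \sin^2\theta\, e^{\pm 2i\varphi}$ for $n=\pm 2$.  Then
\begin{align}
  \label{eq:S}
S_{ll'} &= \frac{1}{C} \sum_{a_1 a_2 b_1 b_2} \int d^2\vek{y}\;
  H^{(l)}_{a_1 b_1} H^{(l')}_{a_2 b_2}
  \otimes F_{a_1 a_2} \bar{F}_{b_1 b_2} \,,
\nonumber \\
S_c - i S_s &= \frac{2}{C} \sum_{a_1 a_2 b_1 b_2} \int d^2\vek{y}\;
  H^{(+)}_{a_1 b_1} H^{(-)}_{a_2 b_2}
  \otimes F_{a_1 a_2} \bar{F}_{b_1 b_2} \,.
\end{align}
From \eqref{eq:H} we read off the polar terms
\begin{align}
  \label{eq:Hl}
H^{(1)} &= \kappa_{\chi\chi}\, (X_+ + X_-) \,, &
H^{(2)} &= s\, \kappa'_{\chi}\, (X_+ - X_-) \,, &
H^{(3)} &= 2 \kappa_{\chi\chi}\, X_0 \,,
\end{align}
where $X_j = \delta_{j+}\, \delta_2 + \ah\, U_j$ for $f_s \bar{f}_s$ and
$X_j = \ah R^\pm_j$ for $f_s\, g_{\pm s}$.  The azimuthal terms are
\begin{align}
  \label{eq:Hpm}
H^{(+)}_{f_\up \bar{f}_\up} &=
   \kappa_{\chi,-\chi}\, (\delta_2 + \ah\, U_\delta) \,, &
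H^{(+)}_{f_s g_\up} &= \kappa_{\chi\chi}\, \ah\, G \,,
\end{align}
with the same expressions for $H^{(-)}$ and the labels $\dn$.  Equations
\eqref{eq:master} to \eqref{eq:Hpm} are the full next-to-leading order
distribution.

The first order at which each structure function can appear is
\begin{center}
\begin{tabular}{lccc}
\hline
 & no $W$ & one $W$ & two $W$ \\
\hline
$S_{11}, S_{12}, S_{21}, S_{22}$ & $1$ & $1$ & $1$ \\
$S_{13}, S_{23}, S_{31}, S_{32}$ & $\alpha_s$ & $\alpha_s$ & $\alpha_s$ \\
$S_{33}$ & $\alpha_s^2$ & $\alpha_s^2$ & $\alpha_s^2$ \\
$S_c, S_s$ & $1$ & $\alpha_s$ & $\alpha_s^2$ \\
\hline
\end{tabular}
\end{center}
The entries of order $1$ are those found in \cite{KD}.  Our formulae are
complete for the entries of order $\alpha_s^2$ as well.  In these entries
both factors $H$ vanish at tree level, so that a second-order correction
to either of them first contributes at order $\alpha_s^3$.


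\subsection{Azimuthal correlations with $W$ bosons}

In this subsection a label $f_i$ without a spin index denotes a quark of
negative helicity or an antiquark of positive helicity that can emit the
$W$ boson $V_i$.  We write $\kappa_{f_i}$ for $\kappa_{--}$ summed over
the flavor of the outgoing fermion, and we abbreviate $G_i = G(z_i,\zb_i)$
and $\tilde{G}_i = G(\zb_i,z_i)$.  Flavor interference terms are to be
added as described in section~\ref{sec:color}.

If $V_1$ is neutral and $V_2$ is a $W$, the leading term of \eqref{eq:S}
is
\begin{align}
  \label{eq:WZ}
S_c - i S_s &= 2 \ah \sum_{f f_2} \kappa_{\chi,-\chi}\, \kappa_{f_2}
  \int d^2\vek{y}\, \Bigl[
     G_2 \otimes F_{f_\up f_2} \bar{F}_{\bar{f}_\up g_\dn}
   + \tilde{G}_2 \otimes F_{f_\up g_\dn} \bar{F}_{\bar{f}_\up f_2} \Bigr] \,.
\end{align}
Here $\kappa_{\chi,-\chi}$ belongs to $V_1$, with $\chi=+$ if $f$ is a
quark and $\chi=-$ if it is an antiquark, and the convolution is over
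$z_2$ and $\zb_2$ only.  The neutral boson receives its linear
polarization from two transversely polarized fermions, and the $W$
receives it from a gluon.

For two $W$ bosons the leading term is
\begin{align}
  \label{eq:WW}
S_c - i S_s &= \frac{2 \ah^2}{C} \sum_{f_1 f_2} \kappa_{f_1} \kappa_{f_2}
  \int d^2\vek{y}\, \Bigl[
     G_1 G_2 \otimes F_{f_1 f_2} \bar{F}_{g_\up g_\dn}
   + \tilde{G}_1 \tilde{G}_2 \otimes F_{g_\up g_\dn} \bar{F}_{f_1 f_2}
\nonumber \\
&\hspace{9em}
   + G_1 \tilde{G}_2 \otimes F_{f_1 g_\dn} \bar{F}_{g_\up f_2}
   + \tilde{G}_1 G_2 \otimes F_{g_\up f_2} \bar{F}_{f_1 g_\dn} \Bigr] \,.
\end{align}
The first two terms need a spin correlation in only one of the protons,
unlike any azimuthal correlation at tree level.  In the last two terms the
gluons come from different protons, and their polarizations are correlated
through the common direction $\vek{y}$.

No symmetry makes \eqref{eq:WW} vanish, as can be seen at small $\vek{y}$.
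There the DPDs are given by the perturbative splitting of one parton
\cite{DOS}.  At lowest order this produces no pair $f_1 f_2$ that can emit
like-sign $W$ bosons, so only the last two terms remain for that final
state.  The wave function for $f \to f g$ is proportional to $\vek{y}\,
\vek{\varepsilon}^*/\vek{y}^2$.  It carries an extra factor $\lambda$ if
gluon and fermion have opposite helicities, where $\lambda$ is the
fraction of the parent momentum kept by the fermion.  Hence
\begin{align}
F_{f g_\up} = \bigl( F_{f g_\dn} \bigr)^*
 = - e^{-2i\varphi_y}\, \frac{\lambda}{1+\lambda^2}\,
     \bigl( F_{f g_+} + F_{f g_-} \bigr)
\end{align}
for the color singlet, in either proton and for either order of the
partons.  Since $G>0$, this part of the integrand of \eqref{eq:WW} is real
and positive, and it favors parallel decay planes.  The argument does not
determine the size of the integral.  That depends on the double counting
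subtraction and on the DPDs at larger distances, where evolution reduces
the degree of linear gluon polarization \cite{DKK}.


\section{Azimuthal angles in the laboratory}
\label{sec:lab}

The rest frames of two $W$ bosons cannot be reconstructed from their
leptonic decays.  We therefore also consider the azimuth $\phi_i$ of one
charged lepton from $V_i$ in the $pp$ center-of-mass.

The argument leading to \eqref{eq:H-rot} applies equally to $\phi_i$.  It
also allows for cuts that are invariant under separate rotations of the
two scatterings, such as cuts on the transverse momentum and rapidity of
each lepton.  The spin of the boson no longer limits $n_i$, but $n_i$ is
still even and $|n_i| \le 4$.  To all orders, the distribution in
$\phi_1-\phi_2$ thus contains only the harmonics $0$, $2$ and $4$.  The
last one requires two incoming gluons in each scattering and does not
appear before order $\alpha_s^4$.

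We now compute the second harmonic without cuts.  For the rest frame
angles, \eqref{eq:master} gives
\begin{align}
  \label{eq:moment}
\int d\Omega_1\, d\Omega_2\; e^{-2i(\varphi_1-\varphi_2)}\,
\frac{d\sigma}{\prod_{i=1}^2 dx_i\, d\bar{x}_i\, d\Omega_i}
= \frac{32\pi^2}{9}\, (S_c - i S_s) \,.
\end{align}
The same parton labels contribute when $\varphi_i$ is replaced by
$\phi_i$, so that only the kernels $U_\delta$ and $G$ change.  By rotation
invariance we can compute them at $\psi=0$.  If $\vek{n}$ is the direction
of the observed lepton in the rest frame, the transverse boost gives
\begin{align}
  \label{eq:philab}
\phi = \arg\, (n_x + \beta + i c\, n_y) \,.
\end{align}
Each state in \eqref{eq:states} has the form $v = (\xi_1^2, \sqrt{2}\,
\xi_1\xi_2, \xi_2^2)$, with $\xi = (\sqrt{l^+}, -\sqrt{l^-})/\sqrt{Q}$ for
$v_+(l)$ and $\xi = (\sqrt{l^-}, \sqrt{l^+})/\sqrt{Q}$ for $v_-(l)$.  In
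terms of Pauli matrices,
\begin{align}
J \equiv \sum_{mm'} v^m v'^{\,m'} D^m_\eta \bigl( D^{m'}_\eta \bigr)^*
 = \tfrac{1}{4} \bigl[\, \xi'^{\,T} (1 + \eta\, \vek{n} \vek{\sigma})\,
     \xi \,\bigr]^2 \,.
\end{align}
This holds for the lepton or the antilepton if $\eta$ denotes its own
helicity, because $\eta \vek{n}$ is the same for both.  At tree level
$\langle e^{-2i\phi} J \rangle = 1/6$, where $\langle \ldots \rangle$ is
the average over $\vek{n}$.  The new kernels are therefore $6 \langle
e^{-2i\phi}\, w J \rangle$.  With \eqref{eq:comp} we find for the labels
$f_\up \bar{f}_\up$ (summed over the gluon helicity) and $f_s\, g_\up$
\begin{align}
  \label{eq:J}
w_q J &= \Cr\, \frac{z\zb\, (1+z\zb)}{c^2 (1-z^2)(1-\zb^2)}\,
   \bigl[ (n_x + i c\, n_y)^2 + \beta^2 \bigr] \,,
\nonumber \\
w_g J &= T_F\, h\, z\zb\,
   \bigl[ \zb\, n_x + i n_y + \rho\, (n_z + s\eta z) \bigr]^2 \,,
\qquad \rho = \sqrt{\frac{1-\zb^2}{1-z^2}} \,.
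\end{align}
The required averages are listed in \eqref{eq:avg}.  They depend on
\begin{align}
\Lambda &= -\ln c^2 \,, &
\omega &= c^2 (\Lambda - \beta^2)/\beta^4 \,,
\end{align}
where $\omega \to 1/2$ for $\beta\to 0$.

For transversely polarized quarks, the square bracket in \eqref{eq:J}
times $e^{-2i\phi}$ averages to $\frac{2}{3}(1+\beta^2) - 2c^2\Lambda$.
This gives
\begin{align}
  \label{eq:Ulab}
U_\delta^{\text{lab}} &= \Cr\, \frac{4 z\zb\, (1+z\zb)}{(1-z^2)(1-\zb^2)}\,
  \biggl[ 1 + \frac{2 (1-z^2)(1-\zb^2)}{(z+\zb)^2}
     - 6 \ln\frac{1+z\zb}{z+\zb} \biggr] \,.
\end{align}
Since $\phi=\varphi$ at $\vek{q}=\vek{0}$, the boundary terms are those of
\eqref{eq:dist}, with $N_\delta$ now read off from \eqref{eq:Ulab}.  For
the color singlet, \eqref{eq:Ulab} agrees with equation~(4) of
\cite{MSSV}, which was obtained by a different method.  This tests both
the interference of the annihilation amplitudes and the angular averages.

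For linearly polarized gluons we set
\begin{align}
d = c - \zb = \frac{z (1-\zb^2)}{1+z\zb}
\end{align}
and note that $\rho\beta = 1 - \zb c$ and $z\rho\beta = d$.  For $s\eta =
\pm$, the squared bracket in \eqref{eq:J} times $e^{-2i\phi}$ then
averages to
\begin{align}
(c \pm d)^2 + \tfrac{1}{3} \bigl[ \zb^2 - 2 + 2 (1-\zb c)^2 \bigr]
  - 2 (1 \pm 1)\, \omega d^2 \,,
\end{align}
and we obtain
\begin{align}
  \label{eq:Glab}
G^{\text{lab}}_- &= 4 T_F\, h\, z\zb^2\, (\zb c^2 - 2d) \,, &
G^{\text{lab}}_+ &= G^{\text{lab}}_-
   + 24 T_F\, h\, z\zb\, d\, (c - \omega d) \,.
\end{align}
The subscript is the product of the helicity signs of the incoming fermion
and the observed lepton.  Both kernels are finite at $z=1$ and reduce to
$G$ at $\zb=1$.

The moment of $e^{-2i(\phi_1-\phi_2)}$ is given by the right-hand side of
\eqref{eq:moment} with \eqref{eq:Ulab} and \eqref{eq:Glab} in place of
$U_\delta$ and $G$.  For a neutral boson the replacement is made under the
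sum over $\eta$.  In \eqref{eq:WZ} and \eqref{eq:WW} one takes
$G^{\text{lab}}_-$ if a quark emits a $W^+$ or an antiquark emits a $W^-$,
and $G^{\text{lab}}_+$ in the other two cases.


\section{Summary}
\label{sec:sum}

We have extended the angular distribution of the double Drell-Yan process
in collinear factorization from tree level to next-to-leading order.  The
result holds at fixed boson masses and rapidities and covers all spin,
color and flavor correlations in the factorization formula
\eqref{eq:fact}.  Rotation invariance and chirality conservation restrict
the distribution to eleven structures at any order.  Six of them are
present at tree level, and we have obtained the leading term of all eleven
for every pair of bosons.

The absence of azimuthal correlations for $W$ bosons turns out to be a
property of the tree approximation.  A gluon can pass its linear
polarization to a $W$, with the kernel \eqref{eq:G}.  This correlates the
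decay planes at order $\alpha_s$ in $WZ$ and $W\gamma^*$ production and at
order $\alpha_s^2$ in $WW$ production.  For $W$ pairs, \eqref{eq:fact}
thus gives a distribution in the azimuthal angle between the charged
leptons that is flat through order $\alpha_s$ for arbitrary DPDs.  Its
first modulation is the second harmonic given by \eqref{eq:WW} and
\eqref{eq:Glab}.  An odd harmonic, measured with rotation invariant cuts
on each lepton, would signal a contribution outside \eqref{eq:fact}.

We have made no numerical prediction.  The polarized gluon DPDs are poorly
known, and with two powers of $\alpha_s/(2\pi)$ the modulation for $W$
pairs may well be small.  The kernels given here allow it to be evaluated
for any model of these distributions.


\appendix
\section{Angular averages}

Let $t = n_x$, $u = t+\beta$ and $\Sigma = 1+\beta t = c^2 + \beta u$.
According to \eqref{eq:philab},
\begin{align}
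\cos 2\phi &= \frac{2u^2}{u^2 + c^2 n_y^2} - 1 \,, &
\sin 2\phi &= \frac{2 c\, u\, n_y}{u^2 + c^2 n_y^2} \,.
\end{align}
We first average over rotations of $\vek{n}$ about the $x$ axis.  Because
$u^2 + c^2 (1-t^2) = \Sigma^2$, the average of $1/(u^2 + c^2 n_y^2)$ is
$1/(|u| \Sigma)$.  It follows that
\begin{align}
\cos 2\phi &\to \frac{2|u|}{\Sigma} - 1 \,,
\qquad\qquad
n_y \sin 2\phi \to \frac{2u}{c} \Bigl( 1 - \frac{|u|}{\Sigma} \Bigr) \,,
\nonumber \\
n_y^2 \cos 2\phi &\to \frac{2u^2}{c^2} \Bigl( 1 - \frac{|u|}{\Sigma} \Bigr)
   - \frac{1-t^2}{2} \,.
\end{align}
The remaining average over $t$ involves $I_n = \frac{1}{2} \int_{-1}^1
dt\; |u|\, u^n/\Sigma$.  Splitting the range at $t=-\beta$, we get
\begin{align}
I_0 &= 1 - \frac{c^2\Lambda}{2\beta^2} \,, &
I_1 &= \frac{3\beta^2-1}{2\beta} + \frac{c^4\Lambda}{2\beta^3} \,, &
I_2 &= \frac{1}{2\beta^2} - 1 + \frac{11\beta^2}{6}
       - \frac{c^6\Lambda}{2\beta^4} \,.
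\end{align}
Together with $n_z^2 = 1 - n_x^2 - n_y^2$ this yields
\begin{align}
  \label{eq:avg}
\langle \cos 2\phi \rangle &= \beta^2 (1-\omega) \,, &
\langle n_x^2 \cos 2\phi \rangle &= \tfrac{1}{3}(1+c^2) - \omega \,,
\nonumber \\
\langle n_x \cos 2\phi \rangle &= \beta\omega \,, &
\langle n_y^2 \cos 2\phi \rangle &= \tfrac{1}{3} - c^2 (1-\omega) \,,
\nonumber \\
\langle n_y \sin 2\phi \rangle &= c\beta (1-\omega) \,, &
\langle n_z^2 \cos 2\phi \rangle &= \tfrac{1}{3} \beta^2 \,,
\nonumber \\
\langle n_x n_y \sin 2\phi \rangle &= c\, \bigl( \omega - \tfrac{1}{3} \bigr) \,.
\end{align}
All other averages needed for \eqref{eq:J} vanish, since their integrands
are odd in $n_y$ or $n_z$.


\end{document}
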